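\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\GG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\smes{\mathcal{S}_{\mathcal{M}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\Large\bf Chemotaxis in higher dimensions: the hydrodynamic limit\\ and its breakdown after aggregation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We study the hyperbolic limit of the Othmer--Dunbar--Alt model, coupled to an elliptic equation for the chemoattractant, in more than one space dimension. In every dimension the cell density converges to the solution of a nonlinear aggregation equation for as long as that solution is bounded. On the line, James and Vauchelet proved that the limit stays unique after blow-up. We show that this is false in the plane, for a class of turning rates which contains the usual saturating ones. There is a smooth radial datum, of arbitrarily small mass, for which perturbations of size $e^{-c/\eps}$ in every $C^k$ norm lead to a continuum of different limits. A circular aggregate breaks into a necklace whose period is of the order of the run length. The necklace is invisible in the limit density, but it travels more slowly than the uniform ring.
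\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Bacteria such as {\it Escherichia coli} swim along straight segments separated by sudden changes of direction, and they lengthen the segments along which an attractant increases. When the cells secrete the attractant themselves, the Othmer--Dunbar--Alt model \cite{alt,oda} for their distribution $f_\eps(t,x,v)$ and for the concentration $S_\eps(t,x)$ reads
\begin{equation}\label{kin}
\left\{\begin{array}{l}
\displaystyle \pa_tf_\eps+v\cdot\nabla_xf_\eps=\frac1\eps\Big(\av{\Phi(v\cdot\nabla S_\eps)f_\eps}-\Phi(v\cdot\nabla S_\eps)f_\eps\Big),\\[3mm]
-\Delta S_\eps+S_\eps=\rho_\eps:=\av{f_\eps}.
\end{array}\right.
\end{equation}
Here $x\in\RR^d$, the velocity $v$ is a unit vector, $\av{\cdot}$ is the average in $v$, and $\Phi$ is the turning rate. A diffusive scaling of such models gives the Keller--Segel system \cite{cmps}. In the scaling \eqref{kin} taxis is dominant, and the formal limit as $\eps\to0$ is the aggregation equation
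\begin{equation}\label{agg}
\pa_t\rho+\dv\big(a(\nabla S)\rho\big)=0,\qquad -\Delta S+S=\rho .
\end{equation}

Dolak and Schmeiser \cite{ds} derived \eqref{agg} and justified the limit for a given smooth $S$. For the coupled system, solutions of \eqref{agg} can concentrate in finite time, and the product $a(\nabla S)\rho$ then has no obvious meaning. James and Vauchelet \cite{jv} overcame this when $d=1$. They defined the flux through an antiderivative of $a$, proved that it selects a unique measure solution, and showed that $\rho_\eps$ converges to this solution for all times. Their argument uses only the weak convergence of the initial densities. They singled out the restriction to one dimension as the main limitation of their approach.

In higher dimensions, measure solutions are well understood when $a$ is linear and the potential is Lipschitz and semiconvex \cite{cdfls,cjlv}. Neither property holds for \eqref{agg}. For linear $a$ and the Newtonian potential, the vanishing viscosity limit is known for regular solutions on a short time interval \cite{cgk}, radial decreasing solutions can be continued after blow-up \cite{bgl}, and Poupaud \cite{poupaud} constructed global planar solutions with a defect measure, without uniqueness. Concentration then also occurs on curves \cite{bll}. To our knowledge the limit of the coupled system \eqref{kin} has remained open for $d\ge2$.

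We prove two results. First, in every dimension the limit holds on the whole life span of the regular solution of \eqref{agg}. Second, and this is our main result, in the plane the limit after blow-up is not determined by the limit of the initial data. This happens for smooth radial data, for perturbations that are exponentially small in $1/\eps$, and among limits that are all radial. Hence no definition of the flux and no entropy condition can play the role that the flux of \cite{jv} plays on the line.

The mechanism is as follows. A light ring of cells is pulled inwards by a central population and collapses to a layer of thickness proportional to $\eps$. Inside the layer the density approximately obeys a slightly anisotropic Keller--Segel system on a cylinder. The isotropic system with mass $8\pi$ per period has a curve of steady states, the cat's eyes of Stuart \cite{stuart}, which joins the flat layer to a row of point masses. The anisotropy creates a slow drift along this curve, away from both of its ends. The layer is therefore trapped in a corrugated state, and this changes its speed by an amount independent of $\eps$.

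The break-up of bacterial rings into spots has been observed \cite{bb} and analysed formally for other models \cite{blb}. Cellular instabilities of viscous shock layers are studied in \cite{zumbrun}. The use of a thin unstable layer to amplify very small perturbations in a singular limit goes back at least to Grenier \cite{grenier}. Here we have to follow the instability beyond its saturation, over a macroscopic time, and to trigger it from data given before the layer exists.

Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. Convergence before blow-up is proved in Section \ref{sec:before}. The system on the cylinder is studied in Section \ref{sec:ks} and related to \eqref{kin} in Section \ref{sec:inner}. Section \ref{sec:dyn} deals with the formation, break-up and speed of the ring, and Section \ref{sec:non} completes the proof of non-uniqueness.

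%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modelling}\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Kinetic model}

We take the speed and the mean turning rate equal to one, and assume
\begin{equation}\label{H1}
\Phi=1-\psi,\qquad \psi\in C_b^\infty(\RR)\ \mbox{ odd and nondecreasing},\qquad \sup|\psi|<1 .
\end{equation}
This includes the turning rates of \cite{jv}. We write $\Phi_0=\inf\Phi>0$ and
$$Q_pf=\av{\Phi(v\cdot p)f}-\Phi(v\cdot p)f .$$
The concentration is $S=K*\rho$, where $K$ is the fundamental solution of $1-\Delta$. Since $\Phi$ is bounded, for fixed $\eps$ every smooth, nonnegative, compactly supported datum has a unique global smooth nonnegative solution. We refer to \cite{cmps,nv} for the existence theory; smoothness follows by differentiating the equation. Mass is conserved and supports spread at speed at most one.

For non-uniqueness we also assume that the response saturates at third order:
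\begin{equation}\label{H2}
\psi'(0)>0,\qquad \psi'''(0)<-2\psi'(0)^3 .
\end{equation}
This holds for $\psi(z)=\lambda\tanh(kz)$, $\frac{2\lambda}\pi\arctan(kz)$ and $\lambda kz/\sqrt{1+k^2z^2}$, for all $k>0$ and $0<\lambda<1$. It also defines a nonempty open subclass of the rates in \cite{jv}.

\subsection{Formal hydrodynamic limit}

The kernel of $Q_p$ is spanned by the equilibrium $F_p$, with mean velocity $a(p)$:
\begin{equation}\label{defa}
F_p(v)=\frac{1/\Phi(v\cdot p)}{\av{1/\Phi(v\cdot p)}},\qquad a(p)=\av{vF_p}.
\end{equation}
Averaging \eqref{kin} in $v$ and replacing $f_\eps$ by $\rho F_{\nabla S}$ gives \eqref{agg}. For $d=1$ one finds $a=\psi$, as in \cite{jv}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hydrodynamic limits}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations}

We denote by $\smes$ the space of continuous maps from $[0,T]$ to the finite measures on $\RR^d$, with the weak topology. If the data have bounded masses and supports, then $(\rho_\eps)$ is relatively compact in $\smes$, because $|\av{vf_\eps}|\le\rho_\eps$.

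\begin{definition}
A regular solution of \eqref{agg} on $[0,T]$ is a nonnegative, continuous, compactly supported distributional solution which belongs to $L^\infty(0,T;W^{1,2d}(\RR^d))$.
\end{definition}

\subsection{Main results}

The first result does not require the data to be at equilibrium.

\begin{theorem}\label{th:before}
Let $d\ge2$ and assume \eqref{H1}. Let $f_\eps^{ini}\ge0$ be smooth, supported in a fixed ball and bounded in $C^1$, with $\av{f_\eps^{ini}}\to\rho^{ini}$ uniformly. Then \eqref{agg} has a unique maximal regular solution $\rho$ with datum $\rho^{ini}$. It is defined on an interval $[0,T^*)$, and it is unbounded if $T^*<\infty$. For every $T<T^*$, $\rho_\eps\to\rho$ uniformly on $[0,T]\times\RR^d$. Moreover, for $t\le T$ and $\eps$ small,
$$
\|\rho_\eps(t)-\rho(t)\|_{H^{-1}}\le C\big(\eps+\|\rho_\eps(0)-\rho^{ini}\|_{H^{-1}}\big).
$$
\end{theorem}

The second result shows that the restriction $T<T^*$ cannot be removed.

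\begin{theorem}\label{th:after}
Let $d=2$ and assume \eqref{H1} and \eqref{H2}. There exist a nonnegative radial $\rho^{ini}\in C_c^\infty(\RR^2)$, whose mass can be taken arbitrarily small, times $0<t_1<T$, radii $1/2<\varrho_0<\varrho_1$ and constants $c,M_0>0$ with the following property. For every $\varrho\in[\varrho_0,\varrho_1]$ there are a sequence $\eps\to0$ and smooth data $f_\eps^{ini}\ge0$, supported in $|x|\le2$, such that
\begin{equation}\label{small}
\|f_\eps^{ini}-\rho^{ini}\|_{C^k(\RR^2\times\mathbb S^1)}\le C_k\,e^{-c/\eps}\qquad\mbox{for every }k,
\end{equation}
and $\rho_\eps$ converges in $\smes$ to a radial limit $\rho^{(\varrho)}$ which satisfies:
\begin{enumerate}
\item on $[0,t_1]$, $\rho^{(\varrho)}$ does not depend on $\varrho$;
\item for $t_1\le t\le T$, the restriction of $\rho^{(\varrho)}(t)$ to $\{|x|>1/2\}$ is the uniform measure of mass $M_0$ on a circle;
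\item at time $T$ the radius of this circle is $\varrho$.
\end{enumerate}
\end{theorem}

\begin{remark}
No class of solutions in which the Cauchy problem for \eqref{agg} has at most one solution can contain all these limits. By interlacing two sequences, one also obtains data satisfying \eqref{small} for which $\rho_\eps(T)$ has no limit. We do not prove non-convergence for a datum that is exactly independent of $\eps$, and we do not treat times beyond $T^*$ when $d\ge3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence before blow-up}\label{sec:before}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We combine a relaxation estimate in the spirit of \cite{yong} with the logarithmic argument of \cite{bkm}.

\begin{lemma}\label{lem:apriori}
Under the assumptions of Theorem \ref{th:before}, suppose that $\rho_\eps\le R$ on $[0,T]$, with $T\le R$. Then, on $[0,T]$ and with constants independent of $\eps\le1$,
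$$
\|\nabla_xf_\eps(t)\|_{L^{2d}}\le C_R,\qquad \|(f_\eps-\rho_\eps F_{\nabla S_\eps})(t)\|_{L^{2d}}\le C_R(\eps+e^{-ct/\eps}).
$$
\end{lemma}

\begin{proof}
We drop the index $\eps$ and set $p=\nabla S$, $\Phi=\Phi(v\cdot p)$ and $\mathrm D=\pa_t+v\cdot\nabla_x$. By Duhamel's formula,
\begin{equation}\label{duh}
f(t,x,v)\le\|f^{ini}\|_{L^\infty}+\frac2\eps\int_0^te^{-\Phi_0t'/\eps}\rho(t-t',x-t'v)\,dt',
\end{equation}
so $f$ is bounded. Let $\mathcal Y(t)=e+\sup_{[0,t]}\|\nabla_xf\|_{L^{2d}}$. Since $\pa_tp=-\nabla K*\dv\av{vf}$, the Calder\'on--Zygmund inequality and its logarithmic endpoint give
$$
\|\nabla_{t,x}p\|_{L^{2d}\cap L^{4d}}\le C,\qquad \|\nabla_{t,x}p\|_{L^\infty}\le C\log\mathcal Y,\qquad \|\nabla_x\nabla_{t,x}p\|_{L^{2d}}\le C\mathcal Y .
$$

The function $f^\perp=f-\rho F_p$ satisfies $\pa_tf^\perp=\eps^{-1}Q_pf^\perp+k$, with $\av k=0$ and $\|k\|_{L^{2d}}\le C\mathcal Y$. If $\av u=0$, then
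$$Q_pu=\av{(\Phi-\Phi_0)u}-(\Phi-\Phi_0)u-\Phi_0u .$$
Hence mean-zero solutions of $\pa_tu=\eps^{-1}Q_pu$ decay like $e^{-\Phi_0t/\eps}$ in $L^1_v$, however $p$ depends on time. By Duhamel's formula they decay like $e^{-ct/\eps}$ in $L^{2d}_v$. Therefore
\begin{equation}\label{perp}
\|f^\perp\|_{L^{2d}}+\eps\|\mathrm Df\|_{L^{2d}}\le C(e^{-ct/\eps}+\eps\mathcal Y).
\end{equation}

Next, $u=\pa_{x_i}f+f\pa_{x_i}\log\Phi$ solves
$$\mathrm Du=\eps^{-1}Q_pu+\mathrm Df\,\pa_{x_i}\log\Phi+f\,\mathrm D\pa_{x_i}\log\Phi .$$
We multiply by $(\Phi u)^{2d-1}$ and integrate. The contribution of $Q_p$ is nonpositive by H\"older's inequality. The derivative of the weight $\Phi^{2d-1}$ costs a factor $\log\mathcal Y$. With \eqref{perp} we get
$$\mathcal Y(t)\le C+C\int_0^t(1+\eps^{-1}e^{-ct'/\eps})\,\mathcal Y\log\mathcal Y\,dt'.$$
Thus $\mathcal Y\le C_R$, and \eqref{perp} gives the second estimate.
\end{proof}

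\begin{proof}[Proof of Theorem \ref{th:before}]
We have
\begin{equation}\label{mom0}
\pa_t\rho_\eps+\dv\big(a(\nabla S_\eps)\rho_\eps\big)=-\dv\av{vf_\eps^\perp}.
\end{equation}
If $\rho$ is a regular solution, then $u=\rho_\eps-\rho$ satisfies
$$\pa_tu+\dv\big(a(\nabla S)u\big)=-\dv\big(\rho_\eps(a(\nabla S_\eps)-a(\nabla S))+\av{vf_\eps^\perp}\big).$$
The field $a(\nabla S)$ is Lipschitz, so the dual transport equation preserves $H^1$. Also $\|\nabla S_\eps-\nabla S\|_{L^2}\le\|u\|_{H^{-1}}$. Gronwall's lemma and Lemma \ref{lem:apriori} give the $H^{-1}$ estimate as long as $\rho_\eps\le R$. The same computation for two regular solutions gives uniqueness.

Let $R>\|\rho^{ini}\|_{L^\infty}$, and let $T_\eps$ be the largest time in $[0,R]$ up to which $\rho_\eps\le R$. On $[0,T_\eps]$, $\nabla_{t,x}\rho_\eps$ is bounded in $L^\infty_tL_x^{2d}$, so $(\rho_\eps)$ is equicontinuous. Along a subsequence, $T_\eps\to T_R$ and $\rho_\eps$ converges uniformly. By \eqref{mom0} the limit is a regular solution on $[0,T_R]$. Either $T_R=R$ or $\|\rho(T_R)\|_{L^\infty}=R$, so in particular $T_R>0$. This gives the maximal solution. If $T^*<\infty$, taking $R>T^*$ arbitrary shows that it is unbounded. Finally, if $T<T^*$, we take $R$ larger than both $T$ and $\sup_{[0,T]}\|\rho\|_{L^\infty}$. Then $T_R>T$ for every subsequence, which proves the convergence.
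\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Keller--Segel system on the cylinder}\label{sec:ks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rest of the paper proves Theorem \ref{th:after}. We begin with the equation that will govern the interior of the ring.

\subsection{Functional setting}

Let $\TT=\RR/2\pi\mathbb Z$ and $(\xi,y)\in\TT\times\RR$, with $\pa_1=\pa_\xi$ and $\pa_2=\pa_y$. Integrals without a domain are over this cylinder. We set
$$
\|u\|_{[\alpha]}=\|e^{\alpha y}u\|_{L^2(\RR;H^1(\TT))},\qquad \|u\|^2=\|u\|_{[1]}^2+\|u\|_{[-1]}^2 .
$$
Let $X$ be the space with norm $\|\cdot\|$, and let $Y=L^\infty(\RR;H^1(\TT))$. Since $H^1(\TT)$ is an algebra, so is $Y$, and $\|qu\|\le C\|q\|_Y\|u\|$. The field $\GG u$ generated by $u$ is defined on Fourier coefficients in $\xi$ by
\begin{equation}\label{defG}
(\GG u)_k(y)=\frac12\int_\RR\big(i\sgn k,\,-\sgn(y-y')\big)e^{-|k||y-y'|}u_k(y')\,dy' .
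\end{equation}
It is a gradient, $-\dv\GG u=u$, and $\int u\,\GG u=0$ for real $u$. By Minkowski's inequality, $\GG$ is bounded from $L^1(\RR;H^1(\TT))$ to $Y$, hence from $X$ to $Y$.

We consider
\begin{equation}\label{ks}
\pa_sn=\sum_{i=1}^2D_i\,\pa_i\big(\pa_in-\theta_i\,n\,\GG_in\big),
\end{equation}
with $D_i$ close to $1/2$ and $\theta_i$ close to $1$. The heat semigroup composed with a derivative has norm $O(s^{-1/2})$ on $X$ for $s\le1$, and so do its derivatives with respect to the $D_i$. The usual fixed point argument therefore defines a local semiflow $\Psi_s$ on $X$, smooth in the datum and in the parameters. It conserves $\int n$ and $\int yn$. At positive times, solutions and differences of solutions gain half a derivative.

We write $u^\pi(\xi,y)=u(\xi+\pi,y)$ and $u^o=u-u^\pi$. The flow commutes with $u\mapsto u^\pi$. If $\Gamma$ is a map with two bounded derivatives near $u$ and $u^\pi$, and $e$ is small, Taylor's formula gives
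\begin{equation}\label{twopoint}
\|\Gamma(u+e)-\Gamma(u)-\Gamma(u^\pi+e^\pi)+\Gamma(u^\pi)\|\le C\big(\|e^o\|+\|e\|\,\|u^o\|\big).
\end{equation}

\subsection{Cat's eyes}

For $b\in\RR$ let $A=\cosh b$, $B=\sinh b$, and
$$
\Lambda=A\cosh y-B\cos\xi,\qquad n_b=\frac2{\Lambda^2},\qquad U_b=\log n_b .
$$
These are Stuart's solutions \cite{stuart} of $-\Delta U_b=n_b$. The metric $\Lambda^{-2}(d\xi^2+dy^2)$ is that of the unit sphere in the stereographic coordinate $Ae^{y+i\xi}-B$. We have $\int n_b=8\pi$, $\GG n_b=\nabla U_b$ and $n_b^\pi=n_{-b}$. Each $n_b$ is a steady state of \eqref{ks} when $\theta_1=\theta_2=1$, and $n_0=2/\cosh^2y$ is the flat layer.

The next lemma computes the effect of a change of $\theta_1,\theta_2$ on the parameter $b$.

\begin{lemma}\label{lem:adj}
There is a function $\varphi_b$, even in $\xi$, with $\varphi_b/\Lambda\in H^2$ and $-\dv(n_b\nabla\varphi_b)=\pa_bn_b$. It satisfies
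\begin{align*}
\int n_b\big(\pa_1\varphi_b\,\pa_1U_b+\pa_2\varphi_b\,\pa_2U_b\big)&=16\pi\tanh b,\\
\int n_b\big(\pa_1\varphi_b\,\pa_1U_b-\pa_2\varphi_b\,\pa_2U_b\big)&=I(b)\tanh b,
\end{align*}
where $I$ is continuous, $I(0)>0$, and $I(b)\to0$ as $b\to+\infty$.
\end{lemma}

\begin{proof}
Let $Z=-(\sin\xi\cosh y,\cos\xi\sinh y)$. Then $\pa_1Z_1=\pa_2Z_2=-\cos\xi\cosh y$ and $(\pa_b+Z\cdot\nabla)\Lambda=-\Lambda\cos\xi\cosh y$. Hence
$$\pa_bn_b+\dv(n_bZ)=0,\qquad \pa_1Z_2-\pa_2Z_1=2\sin\xi\sinh y .$$
We correct $Z$ into a gradient. The function
$$W=\frac{\Delta\Lambda}{\Lambda}=\frac{A\cosh y+B\cos\xi}{A\cosh y-B\cos\xi}$$
is bounded above and below by positive constants. The Cauchy--Schwarz inequality gives $|\sin\xi\sinh y|\le\cosh y-|\cos\xi|\le\Lambda/A$. So the equation
$$(-\Delta+W)u=4\sin\xi\sinh y/\Lambda$$
has a unique bounded solution. It is odd in $\xi$ and in $y$, and continuous in $b$. By the maximum principle,
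\begin{equation}\label{ubound}
0<u\le2\xi(\pi-\xi)/A\qquad\mbox{on }(0,\pi)\times(0,\infty).
\end{equation}
The function $\zeta=u/\Lambda$ satisfies $-\dv(\nabla\zeta/n_b)=2\sin\xi\sinh y$. Thus $Z+(-\pa_2\zeta,\pa_1\zeta)/n_b$ is curl free. Its first component is odd in $\xi$, so it is the gradient of a periodic function $\varphi_b$, even in $\xi$, which solves the required equation. The quotient $\varphi_b/\Lambda$ is bounded and satisfies
$$(-\Delta+W-n_b)(\varphi_b/\Lambda)=\Lambda\,\pa_bn_b/2 .$$
Both $W-n_b-1$ and the right-hand side are $O(e^{-|y|})$, hence $\varphi_b/\Lambda\in H^2$.

In the first integral the contribution of $\zeta$ vanishes. That of $Z$ is
$$2\int n_b\cos\xi\cosh y=\int_\RR\frac{8\pi B\cosh y\,dy}{(1+A^2\sinh^2y)^{3/2}}=16\pi\frac BA .$$
In the second integral the contribution of $Z$ vanishes, since $\pa_1Z_1=\pa_2Z_2$. That of $\zeta$ is $2\int\zeta\,\pa_1\pa_2U_b$, and $\pa_1\pa_2U_b=AB\,n_b\sin\xi\sinh y$. By \eqref{ubound}, with $\xi\in(-\pi,\pi)$,
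$$0<I(b):=2A^2\int n_b\,u\,\frac{\sin\xi\sinh y}{\Lambda}\le4\pi\int|\xi|\,n_b .$$
For each $\xi_0>0$ the mass of $n_b$ in $\{|\xi|\ge\xi_0\}$ is $O(A^{-2})$ as $b\to+\infty$. So $I(b)\to0$.
\end{proof}

Let $X_0$ be the subspace of functions $u\in X$ which are even in $\xi$ and satisfy $\int u=\int yu=0$. For $u\in X_0$ we write $\GG u=\nabla\phi_u$, with $\phi_u$ bounded. For $D_i=1/2$ and $\theta_i=1$, the linearization of \eqref{ks} at $n_b$ is
$$L_bu=\tfrac12\dv\big(n_b\nabla(u/n_b-\phi_u)\big).$$

\begin{lemma}\label{lem:gap}
On $X_0$, zero is a simple eigenvalue of $L_b$, with spectral projection
$$\Pi_bu=\ell_b(u)\,\pa_bn_b,\qquad \ell_b(u)=\frac{\int\varphi_bu}{\int n_b|\nabla\varphi_b|^2}.$$
The map $b\mapsto\ell_b$ is smooth, and $\|e^{sL_b}(1-\Pi_b)\|\to0$ as $s\to\infty$, locally uniformly in $b$.
\end{lemma}

\begin{proof}
After conjugation by $\cosh y$, the operator $L_b$ is the sum of $\frac12(\Delta-1)$, a first order operator with decaying coefficients, and a compact operator. It is therefore sectorial, and its spectrum in $\{\mathrm{Re}\,z>-1/2\}$ consists of isolated eigenvalues of finite multiplicity.

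Consider $\mathcal E(u)=\int|u|^2/n_b-\int|\nabla\phi_u|^2$, the second variation in the logarithmic Hardy--Littlewood--Sobolev inequality \cite{cl}. Let $u_l$, $l\ge1$, be the components of $u/n_b$ in spherical harmonics. Then
$$\mathcal E(u)=\sum_{l\ge1}\Big(2-\frac4{l(l+1)}\Big)\|u_l\|^2_{L^2(\mathbb S^2)}\ge0 .$$
The harmonics of degree one are spanned by $\pa_bU_b$, $\pa_yU_b$ and $\sin\xi/\Lambda$. On $X_0$ the form thus vanishes only on the multiples of $\pa_bn_b$. If $L_bu=zu$, then
$$2\,\mathrm{Re}\,z\;\mathcal E(u)=-\int n_b|\nabla(u/n_b-\phi_u)|^2 .$$
When $\mathrm{Re}\,z\ge0$, this forces $u/n_b-\phi_u$ to be constant, so $z=0$ and $\mathcal E(u)=0$.

Integration by parts and $-\Delta\pa_bU_b=\pa_bn_b$ give
$$\int\varphi_bL_bu=-\frac12\int\pa_bn_b\,(u/n_b-\phi_u)=0 .$$
Since $\ell_b(\pa_bn_b)=1$, there is no Jordan block and $\Pi_b$ is the spectral projection. The last assertions follow from the smooth dependence of $L_b$ on $b$ and from compactness.
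\end{proof}

\subsection{Slow drift along the cat's eyes}

Fix $\mu=I(0)/(32\pi)$. From now on, for a small $\eta>0$, the parameters in \eqref{ks} are
\begin{equation}\label{param}
\theta_1=1+(1-\mu)\eta,\qquad\theta_2=1-(1+\mu)\eta,\qquad D_i=\tfrac12+O(\eta).
\end{equation}
By Lemma \ref{lem:adj}, the form $\ell_b$ applied to the right-hand side of \eqref{ks} at $n_b$ equals $\eta\,m(b)$ to first order, where
$$m(b)=\frac{\big(I(b)-I(0)/2\big)\tanh b}{2\int n_b|\nabla\varphi_b|^2}.$$
This function is smooth and odd, and we can fix $0<2b_*<b^*$ such that
\begin{equation}\label{signm}
m(b)\ge cb\ \mbox{ on }[0,2b_*],\qquad m(b)\le-c\ \mbox{ on }[b^*,b^*+1].
\end{equation}
We then fix $s_*$ such that $\|e^{s_*L_b}(1-\Pi_b)\|\le1/4$ for $|b|\le b^*+1$.

By the implicit function theorem, every $n\in n_0+X_0$ close to this arc of cat's eyes has smooth \emph{coordinates} $(b,u)$, defined by $n=n_b+u$ and $\ell_b(u)=0$. On the arc their differentials are $\ell_b$ and $1-\Pi_b$. The coordinates of $n^\pi$ are $(-b,u^\pi)$.

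\begin{lemma}\label{lem:drift}
There is $C_0$ such that, for every $C_1$ and for $\eta$ small, the following holds. If $n$ has coordinates $(b,u)$ with $|b|\le b^*+1/2$ and $\|u\|\le C_1\eta$, then the coordinates $(b',u')$ of $\Psi_{s_*}n$ satisfy
\begin{gather*}
\|u'\|\le\tfrac12\|u\|+C_0\eta,\qquad \|(u')^o\|\le\tfrac12\|u^o\|+C\eta|b|,\\
|b'-b-\eta s_*m(b)|\le C\big(\eta^2|b|+\eta\|u^o\|\big),
\end{gather*}
where $C$ depends on $C_1$.
\end{lemma}

\begin{proof}
Let $\lambda=O(\eta)$ be the vector with entries $D_i-1/2$ and $\theta_i-1$. By setting $n=n_b+(1-\Pi_b)u$, we regard $b'$ and $u'$ as smooth functions of $(b,u,\lambda)$, for all small $u\in X_0$.

For every $b$, the function $u'$ vanishes at $(u,\lambda)=0$, where $\pa_uu'=e^{s_*L_b}(1-\Pi_b)$. This gives the first estimate. It also shows that $\pa_bu'=O(\eta)$ and $\|\pa_uu'\|\le1/2$ in the region considered. Comparing the points $(b,u)$ and $(-b,u^\pi)$ gives the second estimate.

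At $(u,\lambda)=0$ we have $b'=b$ and $\pa_ub'=0$. Since $\ell_be^{sL_b}=\ell_b$, the term of $b'$ that is linear in $\lambda$ is $\eta s_*m(b)$. The remainder thus vanishes to second order in $(u,\lambda)$ for every $b$. So its derivative in $b$ is $O(\eta^2)$ and its derivative in $u$ is $O(\eta)$. It takes opposite values at $(b,u)$ and $(-b,u^\pi)$, which gives the third estimate.
\end{proof}

\subsection{Flat solutions}

\begin{lemma}\label{lem:flat}
Let $n\ge0$ be independent of $\xi$, with $\int n=8\pi$, $\int yn=0$ and $\|n\|\le R$. Then $\Psi_sn$ is global and converges in $X$ to $2\theta_2/\cosh^2(\theta_2y)$, uniformly for such data. This limit is $n_0+O(\eta)$ in $X$.
\end{lemma}

\begin{proof}
The field is bounded by $2$, so the solution is global and its norm grows at most exponentially. Let $\theta=\theta_2$. The Hopf--Cole transform $\Theta=\exp(\frac\theta4|\cdot|*_yn)$ satisfies
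$$\pa_s\Theta=D_2(\pa_y^2-\theta^2)\Theta,\qquad n=\frac2\theta\,\pa_y^2\log\Theta .$$
Initially $\frac14|\cdot|*_yn=|y|+k(y)$, where $k(y)=\frac12\int_\RR(y'-y)_+n(y')\,dy'$ for $y>0$, and symmetrically for $y<0$. By Young's inequality $e^{|y|}k$ is bounded in $L^2\cap L^\infty$. Hence $\Theta-2\cosh\theta y$ is initially bounded in $L^2$ with the weight $e^{(1-\theta)|y|}$. For $s\ge1$ it is then $O(e^{-D_2(2\theta-1)s})$ in $H^2$ with the same weight. Thus $\Theta/(2\cosh\theta y)-1$ tends to zero in $H^2$ with the weight $e^{|y|}$, which proves the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inner structure of a ring}\label{sec:inner}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $d=2$. After multiplying $f$ by a constant, \eqref{H2} becomes
$$\psi(z)=z-\kappa z^3+O(z^5),\qquad\kappa>1/3 .$$
We use five parameters, each chosen small in terms of the preceding ones:
$$E,\quad\sigma,\quad\delta,\quad w,\quad 1/N .$$
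Here $E$ is the field that pulls the ring, $\sigma$ measures its mass, $\delta$ is the final time, and $w$ is the initial width of the ring. The integer $N$ is the number of beads in the necklace, and
$$\eps=\sigma/N .$$
Unless stated otherwise, constants do not depend on these parameters. In Sections \ref{sec:inner} and \ref{sec:dyn}, $o(1)$ denotes a quantity which tends to zero with $\sigma$ for fixed $E$, uniformly in $\delta,w,N$. We always take $\delta\le\min(\sigma^2,1/20)$ and $1/N\le\sigma^2$.

\subsection{Inner variables}

Let $(r,\vartheta)$ be polar coordinates for $x$. We write $v=(v_1,v_2)=(\cos\omega,\sin\omega)$ in the frame $(e_1,e_2)=(e_\vartheta,-e_r)$. Let $Q$, $F$ and $a_Ee_2$ be the turning operator, the equilibrium and the mean velocity for the field $Ee_2$. Below, $\psi'$ and $\psi''$ are evaluated at $Ev_2$.

Let $\tau=1/\Phi(Ev_2)$. For a function $k$ of $v$ we set $\widehat k=\tau(k-\av{kF})$. Since $Q^*\varphi=(\av\varphi-\varphi)/\tau$, we have
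\begin{equation}\label{hat}
\av{\widehat k}=0,\qquad Q^*\widehat k=-(k-\av{kF}).
\end{equation}
Let $\chi=\widehat v=\tau(v-a_Ee_2)$. The matrices
$$D=\av{F\chi\otimes(v-a_Ee_2)},\qquad M=\av{F\psi'\chi\otimes v}$$
are diagonal, with entries $D_i,M_i=\frac12+O(E^2)$. We have $a_E=E/2+O(E^3)$, $\av{v_1^2v_2^2}=1/8$ and $\av{v_2^4}=3/8$. Therefore
\begin{align*}
\av\tau(M_1-D_1)&=\av{\tau^2(\psi'-1)v_1^2}=-\tfrac38\kappa E^2+O(E^3),\\
\av\tau(M_2-D_2)&=\av{\tau^2(v_2-a_E)((\psi'-1)v_2+a_E)}=\big(\tfrac14-\tfrac98\kappa\big)E^2+O(E^3).
\end{align*}
So $M_1/D_1-M_2/D_2=\frac12(3\kappa-1)E^2+O(E^3)$. It follows that there are
$$\eta=\tfrac14(3\kappa-1)E^2+O(E^3)>0,\qquad\gamma=1+O(E^2)$$
for which $\theta_i:=\gamma M_i/D_i$ satisfy \eqref{param}. These are from now on the parameters of \eqref{ks}.

Fix a smooth, nonnegative, radial profile supported in $1/4\le r\le1/3$. The core $\rho^c$ is the multiple of this profile chosen as follows. Add to it the uniform measure of mass $8\pi\gamma\sigma$ on the unit circle, and require that the two traces of $-\pa_rS$ at $r=1$ have mean $E$. For $\sigma$ small this multiple is positive and of order $E$.

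\begin{definition}\label{def:adm}
A smooth nonnegative solution of \eqref{kin} on $[0,\delta]$ is admissible if it is invariant under the rotation by $2\pi/N$ and the reflection in the axis $\vartheta=0$, both acting on $(x,v)$, and if its datum is the sum of
\begin{enumerate}
\item a core supported in $1/5\le r\le2/5$, whose density is within $\delta$ of $\rho^c$ in $L^1$;
\item a ring supported in $|r-1|\le\delta$, of mass $8\pi\gamma\sigma$.
\end{enumerate}
\end{definition}

Up to time $\delta$ the core stays in $1/10<r<1/2$ and the ring in $|r-1|\le2\delta$. On the ring we set
$$
s=\sigma Nt,\quad\xi=N\vartheta,\quad y=N(1-r-a_Et),\quad rf=\gamma\sigma N\,g,\quad\nabla S=Ee_2+\sigma q ,
$$
and we extend $g$ by zero. We write $n=\av g$ and $g=nF+\sigma g^\perp$. Then $n$ is even in $\xi$ and $\int n=8\pi$. With $V=(v_1/r,v_2-a_E)$, equation \eqref{kin} becomes
\begin{equation}\label{inner}
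\sigma^2\pa_sg+\sigma\dv(Vg)-\frac\eps r\,\pa_\omega(v_1g)=Qg+\sigma h,
\end{equation}
where
\begin{equation}\label{beta}
h=\beta g-\av{\beta g},\qquad\beta=\frac{\psi(Ev_2+\sigma v\cdot q)-\psi(Ev_2)}\sigma .
\end{equation}
On bounded sets of $Y$, the map $q\mapsto\beta-\psi'\,v\cdot q$ and its Lipschitz constant are $O(\sigma)$. For a test function $\varphi(s,\xi,y,v)$ we have
\begin{equation}\label{weak}
\frac d{ds}\int\av{\varphi g}=\int\Big\langle g\Big(\pa_s\varphi+\frac{V\cdot\nabla\varphi+\beta(\varphi-\av\varphi)}\sigma+\frac{Q^*\varphi}{\sigma^2}-\frac{\eps v_1}{\sigma^2r}\pa_\omega\varphi\Big)\Big\rangle .
\end{equation}

For functions of $v$, the norms of Section \ref{sec:ks} include an $L^2(dv/F)$ norm, so that $\|g\|^2=\|n\|^2+\sigma^2\|g^\perp\|^2$. The centre of mass is $\bar y=\frac1{8\pi}\int yn$. To \emph{centre} $g$ means to translate it so that $\bar y=0$. Of the coefficient $r$ we use only that it is independent of $(\xi,v)$ and equal to $1+O(\sigma^2)$ on the support. So we may translate $s$ and $y$ freely.

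\subsection{Properties of $S$}

\begin{lemma}\label{lem:S}
For an admissible solution we have, on $|r-1|\le2\delta$,
$$q=\gamma\,\GG n+\mathcal Rn+q^e .$$
Here $\mathcal R$ is linear, commutes with translations in $\xi$, and has norm at most $\sigma^2$ from $L^1(\RR;H^1(\TT))$ to $Y$. Moreover $\|q^e\|_Y\le\sigma^2$ and $\|(q^e)^o\|_Y\le e^{-c_0N}$, with an absolute constant $c_0>0$.
\end{lemma}

We extend $\mathcal Rn$ and $q^e$ by zero outside the annulus, and define $q$ there by the same formula.

\begin{proof}
Write $K=-\frac1{2\pi}\log|x|+\widetilde K$, where $\nabla\widetilde K$ is continuous. For $k\ne0$, the logarithmic field of the ring contributes to $q_k$ the quantity
\begin{equation}\label{polar}
\frac\gamma{2r}\int_\RR\big(i\sgn k,\,-\sgn(y-y')\big)e^{-|k|N|\log(r/r')|}\,n_k(y')\,dy',
\end{equation}
where $n_k$ is here a Fourier coefficient. For $k=0$ one has to add $2\gamma e_2/r$. Since $N|\log(r/r')|=(1+O(\delta))|y-y'|$, the kernel in \eqref{polar} differs from that of $\gamma\GG$ by $O(\delta)$, uniformly in $k,y,y'$.

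The polar components of $\nabla\widetilde K(x-x')$ are continuous functions of $(r,r',\vartheta-\vartheta')$. Their Fourier coefficients of order $kN\ne0$ therefore tend to zero uniformly as $N\to\infty$. Those of order zero tend to their values at $r=r'=1$ as $\delta\to0$. We collect these errors in $\mathcal R$.

On the product of the annulus and the core, $\nabla K(x-x')$ is real analytic. So the non-radial part of the field of the core is $O(e^{-2c_0N})$ in $Y$. Since cells move by at most $\delta$, its radial part differs by $O(\delta)$ from the field of $\rho^c$ at $r=1$. By the choice of $\rho^c$, the constant terms in $\nabla S$ add up to $Ee_2$. What remains defines $q^e$, and it is $O((\delta+e^{-2c_0N})/\sigma)$.
\end{proof}

\subsection{Diffusive approximation}

We first treat \eqref{inner} as a linear equation. The high frequencies are controlled by a multiplier of the kind used in hypocoercivity \cite{dms}.

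\begin{lemma}\label{lem:lin}
Fix $0<s_0\le1$ and $|\alpha|\le1$. Let $g$ be supported in the annulus and solve \eqref{inner} on $[0,s_0]$, for some $h$ with $\av h=0$. Then
\begin{equation}\label{energy}
\frac d{ds}\|g\|^2_{[\alpha]}+c\|g^\perp\|^2_{[\alpha]}\le C\big(\|g\|^2_{[\alpha]}+\|h\|^2_{[\alpha]}\big).
\end{equation}
Let $\pa_s\tilde n=\dv(D\nabla\tilde n-\av{\chi h})$ with $\tilde n(0)=n(0)$, and let $\cA=\|g(0)\|_{[\alpha]}+\sup_s\|h\|_{[\alpha]}$. Then
\begin{equation}\label{linapprox}
\int_0^{s_0}\|n-\tilde n\|^2_{[\alpha]}\,ds+\|g(s_0)-\tilde n(s_0)F\|^2_{[\alpha]}\le o(1)\,\cA^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\pa_\xi$ commutes with the equation, it is enough to work with weighted $L^2$ norms. Multiply \eqref{inner} by $\sigma^{-2}e^{2\alpha y}g/F$. We have
$$-\av{gQg/F}=\av\tau\,\av{(g/\tau-\av{g/\tau})^2}\ge c\sigma^2\av{(g^\perp)^2}.$$
Since $\av{(v_2-a_E)F}=\av h=0$, the transport and source terms are at most $C\|g^\perp\|_{[\alpha]}(\|g\|_{[\alpha]}+\|h\|_{[\alpha]})$. The term with $\pa_\omega$ is $O(\eps\sigma^{-2})\|g\|_{[\alpha]}^2$ after an integration by parts. This proves \eqref{energy}.

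Assume now $\cA=1$. Testing \eqref{inner} against $1$ and $\chi$, and using \eqref{hat}, we find
\begin{equation}\label{moments}
\pa_sn+\dv J=0,\qquad J=-D\nabla n+\av{\chi h}+\sigma(\pa_sR_0+\dv R_1+R_2).
\end{equation}
Here $J=\av{Vg^\perp}$ and $R_0=-\av{\chi g}$, while $R_1$ and $R_2$ are moments of $g$ and $g^\perp$ with bounded coefficients. By \eqref{energy}, after multiplication by $e^{\alpha y}$, the term $R_0$ is bounded in $L^\infty_sL^2$ and $J,R_1,R_2$ are bounded in $L^2_sL^2$.

Let $n^>$ and $n^<$ be the parts of $e^{\alpha y}n$ with frequencies above and below $k_0\ge1$. Put $P=\nabla(-\Delta)^{-1}n^>$. Then $P=O(1/k_0)$ and $\nabla P=O(1)$ in $L^\infty_sL^2$, and the first equation in \eqref{moments} gives $\pa_sP=O(1)$ in $L^2_sL^2$. We test the second equation against $e^{\alpha y}D^{-1}P$, and integrate by parts in space and time. This gives
$$\int_0^{s_0}\|n^>\|^2_{L^2}\,ds\le C(k_0^{-1}+\sigma).$$
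The same bound holds for $\tilde n^>$, by the energy estimate for the heat equation. Next, $e^{\alpha y}(n-\tilde n)$ solves a constant coefficient heat equation, with source $-\sigma e^{\alpha y}\dv(\pa_sR_0+\dv R_1+R_2)$. Integrating the first term by parts in Duhamel's formula, we get
\begin{equation}\label{low}
\sup_s\|n^<-\tilde n^<\|_{L^2}\le C(k_0)\,\sigma .
\end{equation}
Letting $\sigma\to0$ and then $k_0\to\infty$ bounds the integral in \eqref{linapprox}.

By Duhamel's formula, $e^{\alpha y}\tilde n$ is bounded in $L^\infty_sH^{1/2}\cap C^{1/4}_sL^2$ on $[s_0/2,s_0]$. With \eqref{low}, this shows that the scalar product of $g(s_0)$ and $\tilde n(s_0)F$ is $\|\tilde n(s_0)\|^2_{[\alpha]}+o(1)$. On the other hand, for small $l>0$, \eqref{energy} gives
$$\|g(s_0)\|^2_{[\alpha]}\le\frac1l\int_{s_0-l}^{s_0}\|g\|^2_{[\alpha]}\,ds+Cl\le\|\tilde n(s_0)\|^2_{[\alpha]}+Cl^{1/4}+\frac{o(1)}l .$$
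Expanding the last square in \eqref{linapprox} concludes the proof.
\end{proof}

We now return to the nonlinear problem. In the estimate for $g^o$ the error is relative. This will allow us to follow exponentially small perturbations.

\begin{proposition}\label{prop:approx}
Fix $R$ and $\bar s>0$. Consider an admissible solution on an interval which we translate to $[0,\bar s]$. Assume that $\|g(0)\|\le R$ and that $\tilde n(s)=\Psi_sn(0)$ satisfies $\|\tilde n\|\le R$ on this interval. Then $g$ is bounded in $L^\infty_sX$ and $g^\perp$ in $L^2_sX$, by constants depending on $R$ and $\bar s$, and
\begin{gather}
\|n-\tilde n\|_{L^2_sX}+\|g(\bar s)-\tilde n(\bar s)F\|=o(1),\label{app1}\\
\|g^o(\bar s)-\tilde n^o(\bar s)F\|\le o(1)\|g^o(0)\|+Ce^{-c_0N}.\label{app2}
\end{gather}
If $g(0)$ is centred, the estimates at time $\bar s$ remain true after centring $g(\bar s)$.
\end{proposition}

\begin{proof}
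By Lemma \ref{lem:S}, $\|h\|$ is bounded in terms of $\|g\|$. So \eqref{energy} gives the bounds on an interval $[0,s_0]$, with $s_0$ depending only on $R$. On this interval
$$\av{\chi h}=\av{\chi\beta g}=\gamma M\,n\,\GG n+O(\sigma)\qquad\mbox{in }L^2_sX .$$
By the energy estimate, the Duhamel operator of the heat equation with source $\dv H$ maps $H\in L^2_sX$ boundedly to $C_sX$. Its norm on $L^2_sX$ is therefore $O(\sqrt{s_0})$. By Lemma \ref{lem:lin}, $n$ satisfies the integral form of \eqref{ks} up to $o(1)$, both in $L^2_sX$ and at time $s_0$. We subtract the equation for $\tilde n$. For $s_0$ small this gives \eqref{app1} on $[0,s_0]$.

The function $g^o$ solves \eqref{inner} with source $h^o$, and $\|h^o\|\le C(\|g^o\|+e^{-c_0N})$. So Lemma \ref{lem:lin} applies to it with $\cA\le C(\|g^o(0)\|+e^{-c_0N})$. Using $(\beta g)^o=\beta g^o+\beta^og^\pi$ and \eqref{app1}, we get
$$\av{\chi h^o}=\gamma M\big(n^o\,\GG\tilde n+\tilde n^\pi\GG n^o\big)+o(1)\cA+O(e^{-c_0N})\qquad\mbox{in }L^2_sX .$$
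Without the errors, this is the flux in the linear equation solved by $\tilde n^o$. The same subtraction gives \eqref{app2} at time $s_0$. We reach $\bar s$ in finitely many steps, propagating the errors by the smoothness of $\Psi$ and by \eqref{twopoint}.

Finally, $\Psi$ conserves the centre of mass, so centring $g(\bar s)$ is a translation by $o(1)$. By the gain of regularity for $\Psi$, such a translation changes $\tilde n(\bar s)$ by $o(1)$ and $\tilde n^o(\bar s)$ by $o(1)\|g^o(0)\|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamics of aggregates}\label{sec:dyn}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Formation of the ring}

The datum of Theorem \ref{th:after} is $\rho^{ini}=\rho^c+\rho^r$. Here $\rho^r\ge0$ is smooth and radial, has mass $M_0=8\pi\gamma\sigma$, and is supported in $|r-1|\le w$. The datum does not depend on $N$, and its mass is $O(E)$. Let $\bar f$ be the solution of \eqref{kin} with $\bar f(0)=\rho^{ini}$. It is admissible and invariant under all rotations.

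\begin{proposition}\label{prop:form}
There are constants $C_2\ge1$ and $C_3$ such that, at time $t_1=C_2w/\sigma$, the centred inner distribution of $\bar f$ satisfies $\|g-n_0F\|\le C_3\eta$.
\end{proposition}

\begin{proof}
Let $\mathsf m(y)$ be the fraction of the mass of $n$ lying below $y$. Then $\GG n=(2-4\mathsf m)e_2$, so $q$ and $\beta$ are bounded. Let $P_\alpha=\frac1{8\pi}\int e^{\alpha y}n$.

\emph{Step 1: $L^2$ bounds.} Apply Lemma \ref{lem:lin} on $[s,s+1]$, with $\cA\le C\|g(s)\|_{[\alpha]}$. By the $H^{1/2}$ bound in its proof, the frequencies of $e^{\alpha y}n(s+1)$ above $k_0$ contribute at most $(Ck_0^{-1/2}+o(1))\cA$. The others contribute at most $C(k_0)P_\alpha(s+1)$. Hence
\begin{equation}\label{nash}
\|g(s+1)\|_{[\alpha]}\le\tfrac14\|g(s)\|_{[\alpha]}+CP_\alpha(s+1).
\end{equation}
For $N$ large we have $\|g(0)\|_{[0]}\le1$, and $P_0=1$. So $\|g\|_{[0]}\le C$ at all times, and $\mathsf m$ is bounded in $C^{1/2}(\RR)$.

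\emph{Step 2: evolution of the moments.} Let $q^\sharp$ be the mollification of $2-4\mathsf m$ in $y$ at scale $\sqrt\sigma$. Then
$$q^\sharp=2-4\mathsf m+O(\sigma^{1/4}),\qquad\pa_yq^\sharp=O(\sigma^{-1/2}),\qquad\pa_sq^\sharp=O(\sigma^{-3/2}),$$
where the last bound comes from $\|J\|_{L^1}\le C/\sigma$. We use \eqref{weak} with
$$\varphi=e^{\alpha y}\big(1+\sigma\alpha\chi_2+\sigma^2\widehat k\big),\qquad k=\alpha^2\chi_2(v_2-a_E)+\alpha\gamma\chi_2\psi'v_2\,q^\sharp .$$
By \eqref{hat}, the terms of order $1/\sigma$ cancel, and the factor multiplying $g$ is $e^{\alpha y}(\av{kF}+O(\sigma^{1/4}))$. So there is $\widetilde P_\alpha=(1+O(\sigma))P_\alpha$ such that
\begin{equation}\label{logP}
\frac d{ds}\log\widetilde P_\alpha=D_2\big(\alpha^2+\alpha\theta_2\,\mathbb E_\alpha(2-4\mathsf m)\big)+o(1),
\end{equation}
where $\mathbb E_\alpha$ is the mean for the probability proportional to $e^{\alpha y}n$. The derivative of this test function at $\alpha=0$, together with $\int n\,\GG n=0$, gives in the same way a function $\tilde y=\bar y+O(\sigma)$ with $d\tilde y/ds=o(1)$.

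\emph{Step 3: confinement.} Under $\mathbb E_0$ the variable $\mathsf m$ is uniform on $[0,1]$. By monotonicity of the weight, $\alpha\,\mathbb E_\alpha(2-4\mathsf m)\le0$ for every $\alpha$. Let $y_*$ be a median of $n$, and suppose that $P_{1/4}P_{-1/4}\ge36$. Then, say, $e^{-y_*/4}P_{1/4}\ge6$. Under $\mathbb E_{1/4}$, the set $\{y<y_*\}$ has probability at most $1/12$, and the conditional mean of $\mathsf m$ on its complement is at least $3/4$. Thus $\mathbb E_{1/4}(2-4\mathsf m)\le-3/4$, and
$$\frac d{ds}\log(\widetilde P_{1/4}\widetilde P_{-1/4})\le D_2\Big(\frac18-\frac3{16}\theta_2\Big)+o(1)\le-c .$$
The initial support lies in $|y|\le Nw$. Therefore $P_{1/4}P_{-1/4}\le C$ for $s\ge CNw$, and Jensen's inequality gives $\int e^{|y-\bar y|/4}n\le C$.

From then on $2-4\mathsf m\le-8/5$ for $y\ge\bar y+C$. If $e^{-\bar y}P_1$ exceeds a large constant, it follows that $\mathbb E_1(2-4\mathsf m)\le-3/2$, and \eqref{logP} gives $\frac d{ds}(\log\widetilde P_1-\tilde y)\le-c$. At earlier times this derivative is bounded. The same holds for $P_{-1}$. Hence $e^{\mp\bar y}P_{\pm1}\le C$ for $s\ge CNw$, with a larger constant.

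Up to that time the norms $e^{\mp\bar y}\|g\|_{[\pm1]}$ are at most $e^{CNw}$, by \eqref{energy}. Since $\bar y(s+1)-\bar y(s)=o(1)$, iterating \eqref{nash} shows that the centred distribution satisfies $\|g\|\le C$ for $s\ge C_2Nw/2$, for some constant $C_2$.

\emph{Step 4: relaxation.} By Lemma \ref{lem:flat}, there is $\bar s$, depending only on $E$, such that $\Psi_{\bar s}$ maps the densities obtained in Step 3 to $n_0+O(\eta)$. For $N$ large we apply Proposition \ref{prop:approx} on $[C_2Nw-\bar s,\,C_2Nw]$. The end of this interval corresponds to $t=t_1$.
\end{proof}

\subsection{Break-up of the ring}

For an admissible solution, let $g^k$ be the centred inner distribution at $s=\sigma Nt_1+ks_*$, and let $n^k=\av{g^k}$. We consider only the indices $k$ for which $t\le\delta$. We write $\dot n_0=\pa_bn_b|_{b=0}=4\cos\xi/\cosh^3y$.

\begin{proposition}\label{prop:break}
Assume that $\|g^0-n_0F\|\le2C_3\eta$.
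\begin{enumerate}
\item For all $k$ we have $\|g^k\|\le C$, and $n^k$ has coordinates $(b_k,u_k)$ with $|b_k|\le b^*+1/2$ and $\|u_k\|\le C\eta$. For $\bar f$ we have $b_k=0$.
\item Assume in addition that $\|(g^0)^o-2\nu\,\dot n_0F\|\le\eta\nu$ for some $\nu\ge e^{-c_0N/2}$. Then $b_k\ge b_*$ for all $k\ge C\eta^{-1}\log(1/\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $C_1\ge4C_0$ such that $\|u_0\|\le C_1\eta$. Suppose that the bounds of the first item hold at step $k$, with $\|u_k\|\le C_1\eta$. By Proposition \ref{prop:approx},
$$g^{k+1}=(\Psi_{s_*}n^k)F+o(1).$$
So $\|g^{k+1}\|\le\sup_{|b|\le b^*+1}\|n_b\|+1$. For $\sigma$ small, Lemma \ref{lem:drift} gives $\|u_{k+1}\|\le C_1\eta$ and $b_{k+1}=b_k+\eta s_*m(b_k)+O(\eta^2)$. The steps in $b$ are $O(\eta)$, and by \eqref{signm} they are directed towards zero when $|b_k|\ge b^*$. This closes the induction. For $\bar f$ we have $(n^k)^\pi=n^k$, hence $b_k=0$.

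For the second item, the two assumptions imply $\nu=O(\eta)$. We prove by induction that
\begin{equation}\label{cone}
b_k\ge\nu/2,\qquad\|u_k^o\|\le C_4\eta\,b_k,\qquad\|(g^k)^o\|\le C_5\,b_k .
\end{equation}
On the segment joining $n^0$ and $(n^0)^\pi$, the differential of the coordinate $b$ is $\ell_0+O(\eta)$. So $b_0=\nu(1+O(\eta))$ and
$$u_0^o=(n^0)^o-(n_{b_0}-n_{-b_0})=O(\eta\nu).$$
This gives \eqref{cone} for $k=0$.

Assume \eqref{cone} at step $k$. For $N$ large we have $e^{-c_0N}\le\sigma b_k$, so the right-hand side of \eqref{app2} is $o(1)b_k$. Apply \eqref{twopoint} to the coordinate maps. It shows that $b_{k+1}$ and $u_{k+1}^o$ differ by $o(1)b_k$ from the corresponding quantities for $\Psi_{s_*}n^k$. For $\sigma$ small, Lemma \ref{lem:drift} then gives
\begin{equation}\label{rec}
b_{k+1}=b_k+\eta s_*m(b_k)+O(\eta^2)\,b_k,\qquad\|u_{k+1}^o\|\le\big(\tfrac12C_4+C\big)\eta\,b_k ,
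\end{equation}
with $C$ independent of $C_4$. Since $b_{k+1}=(1+O(\eta))b_k$, the second bound in \eqref{cone} is reproduced if $C_4$ is large. So is the third if $C_5$ is large, because
$$\|(g^{k+1})^o\|\le\|n_{b_{k+1}}-n_{-b_{k+1}}\|+O(\eta)\,b_k .$$
By \eqref{signm} and \eqref{rec}, $b_{k+1}\ge(1+c\eta)b_k$ if $b_k\le2b_*$, and $b_{k+1}\ge b_*$ otherwise. This proves the first bound in \eqref{cone}, and the conclusion.
\end{proof}

\subsection{Speed of the ring}

Let $\bar r=1-a_Et-\bar y/N$ be the mean radius of the ring. We set
$$\Omega(b)=\int n_b\,(\pa_1U_b)^2 ,$$
which is continuous, zero at $b=0$ and positive elsewhere.

\begin{proposition}\label{prop:speed}
Under the first assumption of Proposition \ref{prop:break}, the increment of $\int\av{(y+\sigma\chi_2)g}$ over the $k$-th step is
$$-\sigma s_*\Big(12\pi\kappa E+\tfrac32\kappa E\,\Omega(b_k)+O(E^2)\Big).$$
\end{proposition}

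\begin{proof}
Write $b=b_k$ and $U=U_b$. By Propositions \ref{prop:approx} and \ref{prop:break}, during the step $g$ and $q$ are bounded, $g^\perp$ is bounded in $L^2_sX$, and
\begin{equation}\label{close}
\|n-n_b\|_{L^2_sX}+\|q-\nabla U\|_{L^2_sY}=O(E^2).
\end{equation}
By \eqref{weak}, the derivative of our quantity is $\int\av{\chi_2\beta g}+O(\sigma^2)$. We expand $\beta$ to second order. Up to an error $O(\sigma^2)$ in $L^1_s$, the derivative equals
\begin{equation}\label{three}
M_2\int nq_2+\sigma\int\av{\chi_2\psi'\,(v\cdot q)\,g^\perp}+\frac\sigma2\int n\,\av{F\chi_2\psi''(v\cdot q)^2}.
\end{equation}
The first term is $O(\sigma^2)$, by Lemma \ref{lem:S} and $\int n\,\GG n=0$.

In the second term, \eqref{close} allows us to replace $q$ by $\nabla U$. Let $j=\chi_2\psi'\,v\cdot\nabla U$. We use \eqref{weak} with $\varphi=\sigma\widehat{\jmath}$, then \eqref{close} and $\nabla n_b=n_b\nabla U$. This gives
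\begin{align*}
\int_0^{s_*}\!\!\int\av{j\,g^\perp}\,ds&=\int_0^{s_*}\!\!\int\av{g\,(V\cdot\nabla\widehat\jmath+\beta\,\widehat\jmath)}\,ds+O(\sigma)\\
&=s_*\int n_b\,\av{F\,\widehat\jmath\,\big((\psi'-1)v+a_Ee_2\big)}\cdot\nabla U+O(E^2).
\end{align*}
We have $\psi'-1=O(E^2)$, $a_E=O(E)$ and $\av{F\,\widehat\jmath}=\av{(F-1)\,\widehat\jmath}=O(E)$. So the second term contributes $O(\sigma E^2)$.

In the third term, $F\chi_2\psi''=-6\kappa Ev_2^2+O(E^2)$. It therefore contributes
$$-\tfrac38\,\sigma s_*\kappa E\int n_b\big((\pa_1U)^2+3(\pa_2U)^2\big)+O(\sigma E^2).$$
Since $n_b=-\Delta U$,
$$n_b\big((\pa_2U)^2-(\pa_1U)^2\big)=\pa_1\Big(\tfrac13(\pa_1U)^3-\pa_1U(\pa_2U)^2\Big)+\pa_2\Big((\pa_1U)^2\pa_2U-\tfrac13(\pa_2U)^3\Big).$$
As $\nabla U\to(0,\mp2)$ when $y\to\pm\infty$, the integral of this expression is $32\pi/3$. Hence $\int n_b((\pa_1U)^2+3(\pa_2U)^2)=32\pi+4\Omega(b)$, which gives the result.
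\end{proof}

There are $\sigma N/s_*$ steps per unit of the time $t$. So, up to terms that telescope, the mean inward speed of the ring during a step is
\begin{equation}\label{speed}
a_E-\sigma^2\Big(\frac32\kappa E+\frac{3\kappa E}{16\pi}\,\Omega(b_k)+O(E^2)\Big).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-uniqueness of the limit}\label{sec:non}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to produce, from data at $t=0$, the perturbation required at time $t_1$ in Proposition \ref{prop:break}. For fixed $\eps$ the kinetic equation can be solved backwards, at the cost of a factor $e^{Ct_1/\eps}$. We can afford this factor because $t_1$ is as small as we wish. In this section $o(1/\eps)$ refers to the limit $N\to\infty$, with the other parameters fixed.

\begin{lemma}\label{lem:reg}
For every $k$, $\ \sup_{[0,t_1]}\|\bar f(t)\|_{C^k}\le e^{o(1/\eps)}$.
\end{lemma}

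\begin{proof}
In this proof the constants may depend on $\rho^{ini}$. Extend $\bar\rho=\av{\bar f}$ by zero for $t<0$ and average \eqref{duh} in $v$. In the variables $(t,x)/\eps$ we obtain $\bar\rho\le C+\mathsf k*\bar\rho$, where $\mathsf k$ is the image of $2e^{-\Phi_0t}dt\,dv$ under $(t,v)\mapsto(t,tv)$. Hence $\bar\rho\le C+\mathsf k*\mathsf k*\bar\rho$. The map $(t,v,t',v')\mapsto(t+t',tv+t'v')$ is a submersion almost everywhere, so $\mathsf k*\mathsf k\in L^1(\RR^3)$. We split it into a function of $L^1$ norm at most $1/2$ and a bounded function with compact support. Mass conservation then gives $\bar\rho\le C\eps^{-2}$, and \eqref{duh} gives $\bar f\le C\eps^{-2}$.

The density is radial and vanishes near the origin. So $\nabla\bar S$ is bounded, and $\|\nabla\bar S\|_{C^k}\le C_k\|\bar\rho\|_{C^{k-1}}$ for $k\ge1$. By the tame product and composition estimates,
$$\|\nabla_x^k(\Phi\bar f)-\Phi\nabla_x^k\bar f\|_{L^\infty}\le C_k\eps^{-2}\big(1+\|\bar f\|_{C^{k-1}_x}\big).$$
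By induction, $\|\bar f(t)\|_{C^k_x}\le C_k\eps^{-3k-2}e^{4t/\eps}$. The exponential rate does not depend on $k$. Interpolating between $L^\infty$ and $C^l_x$, with $l$ arbitrarily large, proves the claim for derivatives in $x$. Finally, a derivative involving $v$ solves $(\pa_t+v\cdot\nabla_x+\Phi/\eps)u=h'$, where $h'$ contains only derivatives of $\bar f$ of lower order in $v$. A second induction concludes.
\end{proof}

\begin{proposition}\label{prop:seed}
There is $C_*$, independent of $w$ and $N$, with the following property. Let $\nu_N=e^{-2C_*t_1/\eps}$. For $N$ large there is a family of admissible solutions $f_\nu$, continuous in $\nu\in[0,\nu_N]$, with $f_0=\bar f$, such that
\begin{enumerate}
\item $\|f_\nu(0)-\rho^{ini}\|_{C^k}\le C_ke^{-C_*t_1/\eps}$ for every $k$, with $C_k$ independent of $N$ and $\nu$;
\item $\sup_\nu\sup_{[0,t_1]}\|f_\nu-\bar f\|_{L^1}\to0$ as $N\to\infty$;
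\item $\|g^0-n_0F\|\le2C_3\eta$ and $\|(g^0)^o-2\nu\,\dot n_0F\|\le\eta\nu$ for each $f_\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
All functions below are $2\pi/N$-periodic in $\vartheta$, with $v$ expressed in the polar frame, and are supported in $1/10\le r\le2$. We use the norm
$$\|u\|_{\mathcal Z}=\|u\|_{L^1(r\,dr\,dv;\,H^1_\xi)}+\eps^3\|u\|_{L^\infty_{r,v}H^1_\xi}.$$
The free flow commutes with rotations. It acts on $(r,\omega)$ by a flow that preserves $r\,dr\,d\omega$, and on $\vartheta$ by a shift that depends only on $(t,r,\omega)$. So free transport is an isometry for this norm. By \eqref{polar} and the boundedness of $\nabla\widetilde K$, the map $u\mapsto\nabla K*\av u$ is bounded from $\mathcal Z$ to $L^\infty_rH^1_\xi$ on the annulus, with an absolute constant. Hence
$$\mathcal N(u)=Q_{\nabla K*\av u}\,u$$
has two bounded derivatives on bounded sets of $\mathcal Z$, uniformly in $w$ and $N$. Since $\bar f=O(\eps^{-2})$, the norm $\|\bar f\|_{\mathcal Z}$ is bounded by an absolute constant for $N$ large. So the linearized equation
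\begin{equation}\label{linG}
\pa_tG+v\cdot\nabla_xG=\eps^{-1}\mathcal N'(\bar f)\,G
\end{equation}
can be solved forwards and backwards on $[0,t_1]$, with amplification at most $e^{Ct_1/\eps}$.

Let $\bar y$ be the centre of the ring of $\bar f$ at time $t_1$. We prescribe $G(t_1)$ through its inner distribution, which we take to be $\dot n_0(\xi,y-\bar y)F(v)$, cut off smoothly between $|y-\bar y|=Nt_1/2$ and $|y-\bar y|=Nt_1$. We solve \eqref{linG} backwards. The equation commutes with rotations and reflections. So $G$ has the symmetries of Definition \ref{def:adm} and contains only the angular frequencies $\pm N$. Since $w\le t_1$, the support of $G(0)$ lies within $4t_1$ of the set $\{r=1\}\cup\{1/4\le r\le1/3\}$.

Convolution by $\nabla K$ gains one derivative. Differentiating \eqref{linG} in Cartesian variables and using Lemma \ref{lem:reg}, we get for $k\ge1$
$$\Big|\frac d{dt}\|G\|_{H^k}\Big|\le\Big(\frac4\eps+C_k\Big)\|G\|_{H^k}+e^{o(1/\eps)}\|G\|_{H^{k-1}} .$$
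The norms of $G(t_1)$ are polynomial in $N$. By induction and Sobolev embedding,
\begin{equation}\label{Gk}
\|G(0)\|_{C^k}\le e^{Ct_1/\eps+o(1/\eps)},\qquad\mbox{with $C$ independent of $k$.}
\end{equation}

We restore positivity with a radial correction. Let $\Xi\ge0$ be a smooth radial function, independent of $N$, equal to one within $4t_1$ of the above set and supported within $5t_1\le\delta$ of it. Choose $c_\Xi$ so that $\Xi-c_\Xi\rho^{ini}$ has zero integral over $\{r>1/2\}$. Let $f_\nu$ be the solution with datum
$$f_\nu(0)=\rho^{ini}+\nu\Big(G(0)+\|G(0)\|_{L^\infty}\big(\Xi-c_\Xi\rho^{ini}\big)\Big).$$
For $C_*$ and then $N$ large, \eqref{Gk} shows that this datum is nonnegative, that $f_\nu$ is admissible, and that the first item holds.

By Gronwall's lemma in $\mathcal Z$, on $[0,t_1]$ we have
$$f_\nu=\bar f+\nu G+\nu G_{rad}+O\big(\nu^2e^{Ct_1/\eps}\big),$$
where $G_{rad}=O(e^{Ct_1/\eps})$ is a rotation invariant solution of \eqref{linG}. This gives the second item. At time $t_1$ the rings lie in $|y-\bar y|\le CNt_1$. So passing from $\mathcal Z$ to the norm of $X$ centred at $\bar y$ costs only another factor $e^{Ct_1/\eps}$. Take $C_*$ larger than the sum of all these constants. Then, in inner variables at time $t_1$, $f_\nu-\bar f$ tends to zero in $X$. Since $G^o=2G$ and $\bar f^o=G_{rad}^o=0$, the quantity $\nu^{-1}f_\nu^o-2\dot n_0F$ also tends to zero in $X$. Both limits are uniform in $\nu$. Centring $f_\nu$ is a translation which tends to zero, and $n_0$, $\dot n_0$ are fixed smooth functions. The third item thus follows from Proposition \ref{prop:form}.
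\end{proof}

\begin{proof}[Proof of Theorem \ref{th:after}]
Let $\Omega_*>0$ be the minimum of $\Omega$ on $[b_*,b^*+1]$. It does not depend on the parameters. We fix $E$, then $\sigma$, then $\delta$, so small that the preceding results hold and that the errors $O(E^2)$ in \eqref{speed} are at most $\kappa E\Omega_*/(64\pi)$. We set $T=\delta$.

We have $\log(1/\nu_N)=2C_*t_1N/\sigma$. So the $C\eta^{-1}\log(1/\nu_N)$ steps in Proposition \ref{prop:break} take a time at most $CC_*t_1/(\eta\sigma^2)$. Since $t_1=C_2w/\sigma$, we can fix $w$ so small that
$$\nu_N\ge e^{-c_0N/2},\qquad5t_1\le\delta,\qquad t_1+\frac{CC_*t_1}{\eta\sigma^2}<\frac\delta2 .$$
This fixes $\rho^{ini}$ and $t_1$. We now let $N\to\infty$ along a subsequence for which $\av{\bar f}$ converges in $\smes$.

Let $\bar r_\nu(t)$ be the mean radius of the ring of $f_\nu$. By Propositions \ref{prop:seed} and \ref{prop:break}, we have $b_k=0$ at all steps when $\nu=0$, and $b_k\ge b_*$ on $[\delta/2,\delta]$ when $\nu=\nu_N$. Moreover $\bar r_{\nu_N}(t_1)-\bar r_0(t_1)\to0$. We sum Proposition \ref{prop:speed} over the steps. The term $\sigma\chi_2$ and the last incomplete step contribute quantities that vanish as $N\to\infty$. Since $\Omega\ge0$, formula \eqref{speed} gives
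$$\liminf_{N\to\infty}\big(\bar r_{\nu_N}(T)-\bar r_0(T)\big)\ge\sigma^2\kappa E\,\Omega_*\Big(\frac3{16\pi}\cdot\frac\delta2-\frac{2\delta}{64\pi}\Big)=\frac{\sigma^2\kappa E\,\Omega_*\delta}{16\pi}=:\Delta_0>0 .$$
Let $\varrho_0=\lim\bar r_0(T)$ and $\varrho_1=\varrho_0+\Delta_0$. For fixed $N$, the map $\nu\mapsto\bar r_\nu(T)$ is continuous. So for each $\varrho\in[\varrho_0,\varrho_1]$ we can choose $\nu=\nu(N)$ with $\bar r_\nu(T)\to\varrho$. The corresponding data satisfy \eqref{small} with $c=C_*t_1$.

Along a further subsequence, the densities converge in $\smes$ to a limit $\rho^{(\varrho)}$. It is radial, because $f_\nu$ is invariant under the rotation by $2\pi/N$. On $[0,t_1]$ it is the limit of $\av{\bar f}$, by the second item of Proposition \ref{prop:seed}. On $[t_1,T]$, the bound $\|g^k\|\le C$ shows that the mass $M_0$ of the ring concentrates at a distance $O(1/N)$ from its mean radius. In the limit it is therefore spread uniformly on a circle, whose radius at time $T$ is $\varrho$.
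\end{proof}

\begin{thebibliography}{99}

\bibitem{alt} W. Alt, {\it Biased random walk models for chemotaxis and related diffusion approximations}, J. Math. Biol. {\bf 9} (1980), 147--177.

\bibitem{bkm} J.T. Beale, T. Kato, A. Majda, {\it Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. {\bf 94} (1984), 61--66.

\bibitem{bgl} A.L. Bertozzi, J.B. Garnett, T. Laurent, {\it Characterization of radially symmetric finite time blowup in multidimensional aggregation equations}, SIAM J. Math. Anal. {\bf 44} (2012), 651--681.

\bibitem{bll} A.L. Bertozzi, T. Laurent, F. L\'eger, {\it Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions}, Math. Models Methods Appl. Sci. {\bf 22} (2012), suppl. 1, 1140005.

\bibitem{blb} M.P. Brenner, L.S. Levitov, E.O. Budrene, {\it Physical mechanisms for chemotactic pattern formation by bacteria}, Biophys. J. {\bf 74} (1998), 1677--1693.

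\bibitem{bb} E.O. Budrene, H.C. Berg, {\it Dynamics of formation of symmetrical patterns by chemotactic bacteria}, Nature {\bf 376} (1995), 49--53.

\bibitem{cl} E. Carlen, M. Loss, {\it Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. {\bf 2} (1992), 90--104.

\bibitem{cdfls} J.A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent, D. Slep\v{c}ev, {\it Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations}, Duke Math. J. {\bf 156} (2011), 229--271.

\bibitem{cjlv} J.A. Carrillo, F. James, F. Lagouti\`ere, N. Vauchelet, {\it The Filippov characteristic flow for the aggregation equation with mildly singular potentials}, J. Differential Equations {\bf 260} (2016), 304--338.

\bibitem{cmps} F.A.C.C. Chalub, P.A. Markowich, B. Perthame, C. Schmeiser, {\it Kinetic models for chemotaxis and their drift-diffusion limits}, Monatsh. Math. {\bf 142} (2004), 123--141.

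\bibitem{cgk} E. Cozzi, G.-M. Gie, J.P. Kelliher, {\it The aggregation equation with Newtonian potential}, arXiv:1608.01348.

\bibitem{ds} Y. Dolak, C. Schmeiser, {\it Kinetic models for chemotaxis: Hydrodynamic limits and spatio-temporal mechanisms}, J. Math. Biol. {\bf 51} (2005), 595--615.

\bibitem{dms} J. Dolbeault, C. Mouhot, C. Schmeiser, {\it Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. {\bf 367} (2015), 3807--3828.

\bibitem{grenier} E. Grenier, {\it On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. {\bf 53} (2000), 1067--1091.

\bibitem{jv} F. James, N. Vauchelet, {\it Chemotaxis: from kinetic equations to aggregate dynamics}, NoDEA Nonlinear Differential Equations Appl. {\bf 20} (2013), 101--127; arXiv:1107.0786.

\bibitem{oda} H.G. Othmer, S.R. Dunbar, W. Alt, {\it Models of dispersal in biological systems}, J. Math. Biol. {\bf 26} (1988), 263--298.

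\bibitem{poupaud} F. Poupaud, {\it Diagonal defect measures, adhesion dynamics and Euler equation}, Methods Appl. Anal. {\bf 9} (2002), 533--561.

\bibitem{stuart} J.T. Stuart, {\it On finite amplitude oscillations in laminar mixing layers}, J. Fluid Mech. {\bf 29} (1967), 417--440.

\bibitem{nv} N. Vauchelet, {\it Numerical simulation of a kinetic model for chemotaxis}, Kinet. Relat. Models {\bf 3} (2010), 501--528.

\bibitem{yong} W.-A. Yong, {\it Singular perturbations of first-order hyperbolic systems with stiff source terms}, J. Differential Equations {\bf 155} (1999), 89--132.

\bibitem{zumbrun} K. Zumbrun, {\it The refined inviscid stability condition and cellular instability of viscous shock waves}, arXiv:0905.2619.

\end{thebibliography}
\end{document}
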